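\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Adding Poles Makes Every $4$-Manifold BLF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a closed smooth oriented $4$-manifold $X$ always
carries a broken Lefschetz fibration (BLF), and that it carries a broken
Lefschetz pencil (BLP) with nonempty base locus when $b_2^+(X)>0$. All the
definite folds of a generic map to $\C$ are removed at once by adding a single
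rational function, whose poles lie along tori. The cusps are then removed by a
formula. The tools are transversality and calculus.
\end{abstract}

\maketitle

\section{Introduction}

We start with the terms that appear in the theorem. Manifolds and maps are
smooth throughout, and $S^2$ is the Riemann sphere $\C\cup\{\infty\}$.

Consider a map $\pi$ from an oriented $4$-manifold to $S^2$. A point is
\emph{singular} if $d\pi$ is not onto there. It is a \emph{Lefschetz point} if
$\pi$ reads $(z,w)\mapsto zw$ in orientation preserving charts centered at the
point and its image; a complex linear substitution turns this model into
$z^2+w^2$. If $\pi$ is undefined at a point and reads $(z,w)\mapsto z/w$ in
orientation preserving coordinates around it, we have a \emph{base point}. An
\emph{indefinite fold} is a point near which $\pi$ has the form
\begin{equation}\label{fold}
(t,x,y,z)\mapsto (t,\;x^2+y^2-z^2).
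\end{equation}

\begin{defn}
A \emph{broken Lefschetz fibration} (BLF) on a closed oriented $4$-manifold $X$
is a map $\pi:X\to S^2$ whose singular set consists of finitely many Lefschetz
points and finitely many circles of indefinite folds. A \emph{broken Lefschetz
pencil} (BLP) is a map $X-B\to S^2$ with a singular set of the same kind, where
$B$ is a finite set of base points, the \emph{base locus}.
\end{defn}

Our goal is a new proof of the main theorem of Akbulut and Karakurt \cite{AK}.

\begin{thm}\label{main}
Let $X$ be a closed smooth oriented $4$-manifold. Then $X$ has a BLF. If
$b_2^+(X)>0$, then $X$ also has a BLP whose base locus is not empty.
\end{thm}

\begin{rem}
The pencils were first constructed by Auroux, Donaldson and Katzarkov
\cite{ADK}, using approximately holomorphic geometry. Gay and Kirby \cite{GK}
built fibrations on all $X$ from handle decompositions, allowing Lefschetz
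points of the wrong orientation. Such points were then avoided in \cite{AK} and
removed by Lekili \cite{L}. These handlebody proofs rest on Giroux's
correspondence and on Eliashberg's classification of overtwisted contact
structures.

The proof closest to ours is Baykur's \cite{B}. He takes a generic map, removes
its definite folds by a theorem of Saeki \cite{S}, and trades its cusps for
Lefschetz points by a move of Lekili \cite{L}. The main work lies in Saeki's
theorem. In his later and simpler proof \cite{S2}, the definite folds are
gathered into one circle by flips and cusp merges, the image of this circle is
made embedded by realizing a regular homotopy one move at a time, and the circle
is then removed by further moves due to Gay and Kirby. Another route, through
Cerf theory, is given in \cite{GK2}.

Some of these works give more than Theorem~\ref{main}, for example embedded fold
images, a product model along each fold circle, or the convex--concave
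decomposition of \cite{AK}. We do not claim these refinements. The simplifying
algorithms of Baykur and Saeki \cite{BS} accept any BLF on a connected $X$, so
they can be applied to ours afterwards.
\end{rem}

We keep the outline of \cite{B}, but neither Saeki's theorem nor Lekili's move
is quoted. The idea which takes the place of the former is that the real part of
a holomorphic function has saddles and no extrema. We pass a surface through the
singular set of a map $f$ to $\C$, and add to $f$ a rational function of the
complex coordinate normal to that surface. If this function decays fast enough,
its Hessian dominates that of $f$ at every singular point of the sum. No fold
has to be moved, and the image of the singular set plays no role. (Indefinite
singularities have been observed before in real perturbations of holomorphic
germs \cite{L,IIKN}; here the holomorphic function is the perturbation.)
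Lekili's move is then obtained from a direct formula.

Two more notions will be needed. Below, $W$ is a compact $4$-manifold whose
boundary may be empty.

\begin{defn}
A map from $W$ to a surface is \emph{generic} if it is a submersion near
$\partial W$ and each singular point is a \emph{fold} or a \emph{cusp}, with
respective local forms
\begin{equation}\label{normal}
(t,\;\pm x^2\pm y^2\pm z^2),\qquad (t,\;x^3+tx\pm y^2\pm z^2).
\end{equation}
Its singular set is then a finite union of disjoint circles, and the cusps are
finite in number.
\end{defn}

\begin{thm}[Whitney, Thom, Levine; see \cite{T,Le}]\label{generic}
A map from $W$ to a surface which is a submersion near $\partial W$ is a
$C^\infty$ limit of generic maps that agree with it near $\partial W$.
\end{thm}

The condition at the boundary is obtained from the usual statement by patching
in a collar, since being a submersion is $C^1$-open. Besides this theorem we use
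only standard differential topology, such as jet transversality and the Morse
lemma with parameters.

\begin{defn}
Let $F$ be a map from $W$ to a surface, and suppose that $dF_p$ has rank one.
Take a function $\ell$ near $F(p)$ with $d\ell\neq0$ and $d(\ell\circ F)_p=0$.
The \emph{Hessian of $F$ at $p$} is the Hessian of $\ell\circ F$, restricted to
the $3$-dimensional space $\ker dF_p$. Another choice of $\ell$ multiplies it by
a nonzero number. A singular point is \emph{indefinite} if it has rank one and
its Hessian takes both signs. We call $F$ \emph{indefinite} if all of its
singular points are.
\end{defn}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] Indefinite maps on $W$ form a $C^2$-open set.
\item[(b)] A singular point of rank one whose Hessian is nondegenerate and takes
both signs has the form \eqref{fold}.
\item[(c)] The folds of a generic indefinite map have the form \eqref{fold}, and
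its cusps have the form $(t,\;x^3+tx+y^2-z^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $F_j\to F$ in $C^2$ with $F$ indefinite, and let $p_j\to p$ with $p_j$
singular for $F_j$. Then $p$ is singular for $F$, so it has rank one, and so
does $p_j$ for large $j$. Choose the functions $\ell_j$ linear and of unit norm
in a chart at $F(p)$. Along a subsequence, the $\ell_j$, the kernels and the
Hessians converge to those of $F$ at $p$. Hence $p_j$ is eventually indefinite,
and (a) follows from compactness.

(b) Choose charts in which $F=(t,\varphi(t,x,y,z))$. The Morse lemma with
parameter $t$ gives $\varphi=h(t)\pm(x^2+y^2-z^2)$, and both $h$ and the sign
are absorbed in the target chart.

(c) In \eqref{normal} the Hessian is twice the sum of the square terms, so these
terms cannot all have the same sign.
\end{proof}

\section{Proof of the Main Theorem}

We give the proof now. The three propositions it calls on are established in the
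remaining sections, independently of each other.

\begin{proof}[Proof of Theorem \ref{main}]
Both assertions come from the following statement.
\begin{itemize}
\item[$(*)$] \emph{Let $W$ be a compact oriented $4$-manifold and let
$f:W\to\C$ be a submersion near $\partial W$. Then some map $\pi:W\to S^2$
agrees with $f$ near $\partial W$, and is singular only at finitely many
Lefschetz points and circles of indefinite folds.}
\end{itemize}
Indeed, Proposition~\ref{poles} gives an indefinite map $W\to S^2$ equal to $f$
near $\partial W$. By Theorem~\ref{generic} and Lemma~\ref{basic}(a), we may
take it to be generic as well. Its folds and cusps are then as in
Lemma~\ref{basic}(c). Apply Proposition~\ref{cusp} in disjoint neighborhoods of
the cusps. Now every singular point is a Lefschetz point or an indefinite fold.
The singular set is compact, the Lefschetz points are isolated in it, and the
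rest of it is a $1$-manifold. This proves $(*)$.

Taking $W=X$ and any $f:X\to\C$, we get a BLF.

Suppose that $b_2^+(X)>0$. Represent an integral class of positive square by a
closed connected oriented surface $\Sigma\subset X$. Proposition~\ref{pencil}
gives a pencil $q$ on an open tubular neighborhood of $\Sigma$. It has
$\Sigma\cdot\Sigma>0$ base points and no singular points, and its values are
finite off $\Sigma$. Let $N$ be a smaller, closed tubular neighborhood, and put
$W=X-\operatorname{int}N$. Near $\partial W$ the map $q$ is a submersion to
$\C$. Extend it from there to a map $f:W\to\C$ by a cutoff function, and apply
$(*)$. The resulting map $\pi$ and $q|_N$ fit together to give a BLP on $X$.
\end{proof}

Applying $(*)$ to a thin tubular neighborhood of a singular set shows that the
construction is local.

\begin{cor}
Let $f:X\to\C$ be a generic map on a closed oriented $4$-manifold, and let $U$
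be any neighborhood of its singular set. Then $X$ has a BLF which equals $f$
outside $U$. \qed
\end{cor}

\section{Pencils Near a Surface}

The construction below is standard. A version of it, credited to Gay and Kirby,
appears in \cite[Section 3]{AK}.

\begin{prop}\label{pencil}
Let $\Sigma$ be a closed connected oriented surface in an oriented $4$-manifold,
with $\Sigma\cdot\Sigma=n>0$, and let $E$ be an open tubular neighborhood of it.
There are a set $B\subset\Sigma$ of $n$ points and a submersion $q:E-B\to S^2$,
such that the points of $B$ are base points and $q^{-1}(\infty)=\Sigma-B$.
\end{prop}

\begin{proof}
Regard $E$ as a complex line bundle of degree $n$ over $\Sigma$. Such bundles
are classified by their degree, so $E$ is the bundle of a divisor $B$ consisting
of $n$ distinct points. Thus it has a section $s$ vanishing only on $B$, and
near each point of $B$ we have $s(z)=z$ in an oriented chart and a local
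trivialization. For $v\in E_p$ put
\[
q(p,v)=s(p)/v .
\]
Near a point of $B$ this is $z/v$. Where $s(p)\neq0$, it maps the fiber $E_p$
diffeomorphically onto $S^2-\{0\}$. Where $s(p)=0$ and $v\ne0$, its derivative
in the $z$ direction is invertible. So $q$ is a submersion on $E-B$.
\end{proof}

\section{Adding Poles}

This section contains the main step. A small computation shows the mechanism.

\begin{exam}
The function $|w|^2$ on $\C$ has a minimum. Add to it $\re m$, where
$m(w)=(\eps/w)^k$ and $k\geq 1$. At a critical point of the sum we have
$|m'|=2|w|$, and so $|m''|=(k+1)|m'|/|w|=2(k+1)$. The eigenvalues of the Hessian
are therefore $2\pm2(k+1)$, and the point is a saddle. Note that $|m''|$ grows
with $k$, however small $\eps$ is.
\end{exam}

In general we shall take $k$ large, and split the pole into simple ones so that
$\infty$ is a regular value.

\begin{prop}\label{poles}
Let $W$ be a compact oriented $4$-manifold and let $f:W\to\C$ be a submersion
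near $\partial W$. Then there is an indefinite map $F:W\to S^2$ which agrees
with $f$ near $\partial W$.
\end{prop}

\begin{proof}
By Theorem~\ref{generic} we may assume that $f$ is generic. Let $S$ be its
singular set. If $S$ is empty we take $F=f$, so assume that it is not.

\smallskip
\emph{Step 1: A surface through $S$.}
We find a closed surface $T\supset S$ in the interior of $W$, with trivial
normal bundle, such that $d(f|_T)$ is nowhere zero.

As $W$ is oriented, the circles of $S$ have disjoint tubular neighborhoods
$S^1\times\R^3$. In each one take the torus $S^1\times K$, where $K\subset\R^3$
is a round circle through the origin, and let $T$ be the union of these tori. At
a fold, $df$ is nonzero on the tangent line of $S$. At a cusp it vanishes on
that line, so its kernel meets the normal $\R^3$ in a plane. Choose the tangent
line of $K$ at the origin outside these finitely many planes. Then
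$d(f|_T)\neq0$ along $S$, hence near $S$. Away from $S$ the map $f$ is a
submersion, so $d(f|_T)=0$ is a condition of codimension $4$ on the $1$-jet of
the inclusion of $T$. Since $\dim T=2$, a small perturbation of $T$, fixed near
$S$, avoids it.

\smallskip
\emph{Step 2: Constants.}
Let $D\subset\C$ be the closed unit disk. Take a tubular neighborhood
$T\times D$ in the interior of $W$, with points $(p,w)$ and a product metric
that is Euclidean on $D$. Make it so thin that the partial differential $d_Tf$
along $T$ vanishes nowhere on it. There are constants $c,M>0$ such that on
$T\times D$, in operator norms and for all $\lambda\in\C$ with $|\lambda|=1$,
\begin{equation}\label{bounds}
|df|\le M,\qquad |\nabla^2f|\le M,\qquad |d_Tf|\ge c,\qquad
|d\re(\lambda f)|\ge c|w| .
\end{equation}
All of this is compactness, except for the last inequality near $S$. There write
$f=(t,\varphi)$ as in \eqref{normal}. A combination $a\,dt+b\,d\varphi$ with
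$a^2+b^2=1$ has norm at least a constant times
$|(\varphi_x,\varphi_y,\varphi_z)|$: use the $dt$ component if $b$ is small, and
the other three if it is not. The vector $(\varphi_x,\varphi_y,\varphi_z)$
equals $(\pm2x,\pm2y,\pm2z)$ or $(3x^2+t,\pm2y,\pm2z)$. It vanishes
transversally along $S$, so its length is comparable to the distance from $S$.
Since $S\subset T\times\{0\}$, that distance is at least $|w|$.

\smallskip
\emph{Step 3: A test for indefiniteness.}
Put $L=M(1+4M^2/c^2)$. Let $m$ be holomorphic on an open subset of $D$, and let
$(p,w)$ be a singular point of the map $G(p,w)=f(p,w)+m(w)$. We claim that
\begin{equation}\label{window}
c|w|\le|m'(w)|\le M,
\end{equation}
and that $(p,w)$ is indefinite if $|m''(w)|>L$.

Since $d_TG=d_Tf\ne0$, the rank is one. Choose $|\lambda|=1$ with
$d\re(\lambda G)=0$ at $(p,w)$. Then $|m'(w)|=|d\re(\lambda f)|$, and
\eqref{window} follows from \eqref{bounds}. The kernel of $dG$ is that of
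$d\im(\lambda G)$. This covector has norm at most $2M$, and its restriction to
$T_pT$ has norm $|d_Tf|\ge c$. So for each unit vector $\eta\in\C$ there is
$\xi\in T_pT$ with
\[
V=(\xi,\eta)\in\ker dG,\qquad |\xi|\le 2M/c .
\]
On $V$, the Hessian of $\re(\lambda G)$ takes the value
\[
\nabla^2\re(\lambda f)(V,V)+\re\big(\lambda\, m''(w)\,\eta^2\big).
\]
The first term is at most $L$ in absolute value. The second takes both of the
values $\pm|m''(w)|$ as $\eta$ turns. This proves the claim.

\smallskip
\emph{Step 4: The rational function.}
Fix an integer $k\geq2$ with $(k+1)c>L$, and put
\[
R(\zeta)=\frac1{\zeta^k+\zeta},\qquad m_\eps(w)=R(w/\eps).
\]
The poles of $R$ are simple, and so are the zeros in $\C$ of
$R'=-(k\zeta^{k-1}+1)/(\zeta^k+\zeta)^2$. Also
$|\zeta R''(\zeta)/R'(\zeta)|\to k+1$ as $\zeta\to\infty$. We claim that for
all small $\eps>0$, the inequalities \eqref{window} for $m=m_\eps$ imply
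$|m_\eps''(w)|>L$.

If not, there are $\eps_j\to0$ and points $w_j$ satisfying \eqref{window} with
$|m''_{\eps_j}(w_j)|\le L$. Put $\zeta_j=w_j/\eps_j$. Then
$|R'(\zeta_j)|\le M\eps_j\to0$, so a subsequence of $\zeta_j$ converges to a
zero of $R'$ in $\C$ or to $\infty$. In the first case
$|m''_{\eps_j}(w_j)|=|R''(\zeta_j)|/\eps_j^2\to\infty$. In the second case
\[
|m''_{\eps_j}(w_j)|
=\left|\frac{\zeta_jR''(\zeta_j)}{R'(\zeta_j)}\right|
 \frac{|m'_{\eps_j}(w_j)|}{|w_j|}
\ \ge\ c\left|\frac{\zeta_jR''(\zeta_j)}{R'(\zeta_j)}\right|
\longrightarrow (k+1)c>L .
\]
Both cases are contradictory.

\smallskip
\emph{Step 5: The map.}
Let $\chi:D\to[0,1]$ equal $1$ for $|w|\le\frac12$ and $0$ near $\partial D$.
For small $\eps$ define
\[
F(p,w)=f(p,w)+\chi(w)\,m_\eps(w)
\]
on $T\times D$, and $F=f$ elsewhere. There are four kinds of points to check.
\begin{itemize}
\item Outside $T\times D$ there are no singular points, because $S\subset T$.
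\item On $\frac12\le|w|\le1$ the map $f$ is a submersion, and
$\chi m_\eps\to0$ in $C^1$ as $\eps\to0$. So $F$ is a submersion there.
\item The poles of $m_\eps$ lie in $|w|<\frac12$. Near them $1/F=P/(1+fP)$,
where $P=1/m_\eps$ is a polynomial in $w$ with simple roots. So $F$ is smooth as
a map to $S^2$, and where $P=0$ the differential $d(1/F)=dP$ is onto.
\item At the remaining points $F=f+m_\eps$, and every singular point is
indefinite by Steps 3 and 4. \qedhere
\end{itemize}
\end{proof}

\section{Cusp Repairing}

The move in this section is due to Lekili \cite[Section 2]{L}, who justifies it
by matching vanishing cycles and cancelling handles, and again by a sequence of
deformations. We verify it with a formula instead. The formula comes from the
familiar picture for maps between surfaces, where a cusp can be exchanged for a
smooth fold and a branch point $z^2$. Adding $w^2$ turns the branch point into a
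Lefschetz point.

\begin{prop}[Lekili's move]\label{cusp}
Let a map from an oriented $4$-manifold to $S^2$ have a cusp of the form
$(t,\;x^3+tx+y^2-z^2)$. The map can be changed inside an arbitrarily small
compact neighborhood of the cusp, so that its singular points in that
neighborhood are indefinite folds and one Lefschetz point.
\end{prop}

\begin{proof}
\emph{Step 1: Another model for the cusp.}
For $t,x\in\R$ and $w\in\C$ put
\[
\Phi(t,x,w)=t-x^2+2itx+w^2 .
\]
Set $\tau=\re\Phi$, and define real $y,z$ by $w\sqrt{1-2ix}=(y+z)+i(y-z)$, with
the principal square root. Then $(\tau,x,y,z)$ are coordinates. Substituting
$t=\tau+x^2-\re w^2$ gives
\[
\im\Phi=2x^3+2\tau x+\im\big((1-2ix)w^2\big)=2(x^3+\tau x+y^2-z^2).
\]
So our map equals $\Phi$ in suitable charts. The symmetry $y\mapsto-y$ preserves
the map and reverses orientation, so we may assume that the complex coordinates
$(t+ix,w)$ are positively oriented.

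\smallskip
\emph{Step 2: The modification.}
Fix a small $\delta>0$ such that the box $Q=\{|t|,|x|,|w|\le\delta\}$ lies in
the chart. Fix a cutoff function $\rho$ supported in $(-\delta,\delta)$ and
equal to $1$ on $[-\delta/2,\delta/2]$. For $0<\eps\ll\delta$ choose
$\alpha:\R\to\R$ such that
\begin{enumerate}
\item[(i)] $\alpha(t)=t$ for $|t|\ge\eps$, and $|\alpha'|\le4$ everywhere;
\item[(ii)] $\alpha(t)=\alpha(0)+t^2$ near $0$, and $\alpha'$ has exactly one
other zero $t_0$, which lies in $(-\eps,0)$;
\item[(iii)] $\alpha''\le0$ on $(-\infty,t_0]$, and $\alpha''(t_0)<0$.
\end{enumerate}
To get such a function, let $\alpha'$ descend from $1$ to $0$ on $[-\eps,t_0]$,
dip slightly below $0$ on $(t_0,0)$, and be positive on $(0,\eps]$, with
integral $2\eps$ over $[-\eps,\eps]$. Note that $\alpha(t)-t=O(\eps)$. Replace
$\Phi$ by
\[
\Psi(t,x,w)=\Phi(t,x,w)+\rho(x)\,\rho(|w|)\,\big(\alpha(t)-t\big).
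\]
For small $\eps$ the values stay in the target chart. The change is supported in
the part of $Q$ where $|t|\le\eps$. The other singular points in the chart are
indefinite folds of $\Phi$, so only this part needs to be examined.

\smallskip
\emph{Step 3: The singular points.}
The derivative of $\Psi$ in the $w$ direction is multiplication by $2w$, plus an
error which is $O(\eps)$ and vanishes for $|w|\le\delta/2$. So singular points
have $w=0$. If $w=0$ and $|x|\ge\delta/2$, the Jacobian of $\Psi$ in $(t,x)$ is
\[
\det\begin{pmatrix}O(1)&-2x+O(\eps)\\ 2x&2t\end{pmatrix}=4x^2+O(\eps)>0 .
\]
So singular points also have $|x|<\delta/2$, and near them
\[
\Psi=g(t,x)+w^2,\qquad g(t,x)=\alpha(t)-x^2+2itx .
\]
The Jacobian of $g$ is $2t\alpha'(t)+4x^2$, and $t\alpha'(t)>0$ for $t>t_0$,
$t\ne0$. This leaves two cases.

The first is the origin. Near it $\Psi=\alpha(0)+(t+ix)^2+w^2$, so it is a
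Lefschetz point. (If the target chart is negatively oriented, conjugate the
target coordinate and both source coordinates. This preserves the model and the
orientation of the source.)

The second is a point $(t,x,0)$ with $t\le t_0<0$ and $t\alpha'(t)=-2x^2$. Here
$d\Psi$ has rank one. Its kernel is spanned by the $w$-plane and the vector
$V=(t,-x,0)$, and its image is killed by the linear function
$\ell(a+ib)=ta+xb$. The Hessian of $\ell\circ\Psi$ on the kernel is a direct sum
of two forms. On the $w$-plane it is $\eta\mapsto2\ell(\eta^2)$, which has
signature $(1,1)$. On $V$ it takes the value
\[
t\,\big(t^2\alpha''(t)-6x^2\big).
\]
This is nonzero by (iii), since $x=0$ forces $t=t_0$. So the Hessian is
nondegenerate and takes both signs, and the point is an indefinite fold by
Lemma~\ref{basic}(b).
\end{proof}

\end{document}
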